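# A short proof that t-surfaces of doubly periodic Aztec diamonds converge to a maximal surface with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berggren, Nicoletti and Russkikh proved that the perfect t-embeddings of $(2\times\ell)$-periodic Aztec diamonds, together with their origami maps, converge to a space-like maximal surface in $\mathbb R^{2,2}$ with one light-like cusp for each gas region. We give a short, self-contained proof. The t-surface is a single residue involving a truncated matrix polynomial, and Cauchy's formula along a maximum modulus curve gives its limit in all three phases at once. We also obtain convergence across the arctic curve, apart from finitely many points, and determine exactly when the surface lies in $\mathbb R^{2,1}$.

## 1. Introduction

**Previous results.** T-embeddings and perfect t-embeddings were introduced in [KLRR] and [CLR]. For the uniform Aztec diamond [CR, BNR1] and the hexagon [BNR2], they converge to maximal surfaces in $\mathbb R^{2,1}$.

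The case with gas regions is the main theorem of [BNR]: Theorem 1.6 there, completed by Theorem 1.11 and Propositions 1.12–1.13. I know of no other proof. The paper [BR] gives a different exact formula for the two-periodic diamond but does not prove convergence.

The proof in [BNR] has four ingredients:

1. a double integral formula for the inverse Kasteleyn matrix, which rests on block Toeplitz minors and a limit of Wiener–Hopf factorizations [BD, Ber];
2. the steepest descent analysis of [Ber, BB] on the spectral curve, done separately in each phase, plus a further analysis at a corner;
3. a fixed point argument to show that the surface is space-like;
4. standard divisors, theta functions and Fay's identity to show that it can leave $\mathbb R^{2,1}$.

**What is new.** We use none of these.

- The two gauge functions are written down and checked directly (Section 4).
- One concavity property produces the saddle point and both contours (Section 5). A single estimate then covers all phases (Section 6).
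- The geometry reduces to $2\times2$ linear algebra (Section 7).

We recover the whole main theorem, with two additions. Convergence is locally uniform in the entire open square minus $2\ell-2$ points. The surface lies in $\mathbb R^{2,1}$ exactly when the weights satisfy a palindromic condition.

We do not reprove the other results of [BNR], namely the $(1\times\ell)$ case, the theta function formulas, and the sharper error terms inside each phase.

**Borrowed ideas.** The transfer matrices and their spectral projections come from [DK, BD, Ber]. Checking a formula directly against the Kasteleyn equations is in the spirit of [BdT]. Viewing $\mathbb R^{2,2}$ as a space of matrices follows [Ga], and the degree argument in Section 7 follows [BNR2, BNR]. Our contours are a multiplicative analogue of the vertical line and Biane's curve used for the deformed GUE [Bi, Sh]. Truncating a series at points of maximum modulus is the idea behind Wiman–Valiron theory [Ha].

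## 2. Statement

We use the conventions of [BNR]. Fix positive $\ell$-periodic sequences $(\alpha_i)$, $(\beta_i)$ with $\prod_{i=1}^\ell\alpha_i=\prod_{i=1}^\ell\beta_i$. Put
$$a=\sqrt{\alpha_1/\beta_\ell},\qquad \kappa=\sqrt{\alpha_1\beta_\ell},\qquad L=\ell N,\qquad n=2L,\qquad M=L-1 .$$

### The t-surface

The Aztec diamond has black and white vertices
$$\mathsf b_{x,y}=(2x,2y+1),\quad 0\le x\le n,\ 0\le y<n,$$
$$\mathsf w_{x,y}=(2x+1,2y+2),\quad 0\le x<n,\ -1\le y<n .$$
The vertex $\mathsf w_{x,y}$ is joined to those of $\mathsf b_{x,y},\mathsf b_{x,y+1},\mathsf b_{x+1,y},\mathsf b_{x+1,y+1}$ that exist. The corresponding entries of the Kasteleyn matrix $K$ are $1,\ \alpha_{x+1}^{\epsilon},\ -1,\ \beta_{x+1}^{\epsilon}$, where $\epsilon=(-1)^y$. Faces are labelled by their centres.

The *reduced diamond* is obtained by merging each of the sets
$$B_0=\{\mathsf b_{x,0}\}_x,\quad B_1=\{\mathsf b_{x,n-1}\}_x,\quad W_0=\{\mathsf w_{0,y}\}_{0\le y\le n-2},\quad W_1=\{\mathsf w_{n-1,y}\}_{0\le y\le n-2}$$
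into one vertex. Consecutive members of such a set share a neighbour of degree two. One rescales their rows or columns of $K$ so that the two entries at each such neighbour are opposite, deletes these neighbours, and adds the rows or columns. This is Gaussian elimination. Since $K$ is invertible by Kasteleyn's theorem, so is the resulting matrix $K'$.

A *Coulomb gauge* is a pair of complex functions $\mathcal F^\bullet,\mathcal F^\circ$ on black and white vertices with $\mathcal F^\bullet K'=0$ and $K'\mathcal F^\circ=0$ away from the four merged vertices. It defines functions $\mathcal T,\mathcal O$ on the inner faces and the four outer corners. Their increments across an edge $\mathsf{bw}$, crossed with $\mathsf w$ on the left, are
$$\mathcal F^\bullet(\mathsf b)K'(\mathsf b,\mathsf w)\mathcal F^\circ(\mathsf w)\qquad\text{and}\qquad \mathcal F^\bullet(\mathsf b)K'(\mathsf b,\mathsf w)\overline{\mathcal F^\circ(\mathsf w)} .$$
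The perfect t-embedding and its origami map form the pair $(\mathcal T_N,\mathcal O_N)$ whose values at the NE, SE, SW and NW corners are
$$V_1=\big(2a\sqrt{a^2+1},\,0\big),\qquad V_2=\big((a-\mathrm i)\sqrt{a^2+1},\,-a^2-1\big),$$
$$V_3=(0,0),\qquad V_4=\big((a+\mathrm i)\sqrt{a^2+1},\,-a^2-1\big).$$
Proposition 2 shows that there is exactly one such pair.

The name is justified by [KLRR, Theorem 2]: on a nondegenerate planar bipartite graph with outer face of degree four, a Coulomb gauge with convex boundary gives a convex embedding. The bisector condition holds because $\mathcal O_N$ agrees at opposite corners. Our proof does not use these two facts.

### The spectral curve

Let
$$S_c=\begin{pmatrix}1&1/(cz)\\ c&1\end{pmatrix},\qquad 
T_i=S_{\alpha_i}S_{-\beta_i}^{-1}=\frac{S_{\alpha_i}S_{\beta_i}}{1-z^{-1}}=\frac1{z-1}\begin{pmatrix}z+\beta_i/\alpha_i&\alpha_i^{-1}+\beta_i^{-1}\\ (\alpha_i+\beta_i)z&z+\alpha_i/\beta_i\end{pmatrix}.\tag{1}$$
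Put $\Phi=T_1\cdots T_\ell$ and $\Delta=\operatorname{tr}\Phi$, and note that $\det T_i=1$. The spectral curve $\mathcal R$ is the compact Riemann surface of $w+w^{-1}=\Delta(z)$. As in [BNR], we assume that its genus is $\ell-1$. Equivalently, the $2\ell$ zeros of $\Delta^2-4$ on the sphere are simple.

We check the following description in Section 3. The set of $z$ where $|w|=1$ consists of $\ell$ closed intervals of $[-\infty,0]$, called *bands*. Over the gaps between them lie ovals $A_1,\dots,A_{\ell-1}$. Over $[0,\infty]$ lies an oval $A_0$ through the four *marked points*
$$p_\infty=(\infty,1),\qquad q_\infty=(1,\infty),\qquad p_0=(0,(-1)^\ell),\qquad q_0=(1,0).$$
In this cyclic order they cut $A_0$ into arcs $A_{0,1},\dots,A_{0,4}$, the first running from $p_\infty$ to $q_\infty$.

Let $H_+$ and $H_-$ be the closures of $\{\operatorname{Im}z<0,\ |w|>1\}$ and $\{\operatorname{Im}z>0,\ |w|<1\}$. The interior $\mathcal R_0$ of $H_+\cup H_-$ is a disc with $\ell-1$ holes, bounded by the ovals.

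### The limit surface

Let $Q=(\Phi-w^{-1}I)/(w-w^{-1})$ be the spectral projection of $\Phi$ for the eigenvalue $w$. Define
$$\omega=\frac{Q\,\operatorname{diag}(z^{-1},1)}{z-1}\,dz,\qquad X(q)=\frac1{2\pi\mathrm i}\int_{\gamma_q}\omega .$$
Here $\gamma_q$ runs in $\mathcal R_0$ from $q$ to $A_{0,1}$, and then along its mirror image to $\bar q$. Put
$$\mathbf f=\sqrt{a+\mathrm i}\,(\mathrm i-a)\,(\mathrm i\kappa,\ 1),\qquad \mathbf g=\sqrt{a-\mathrm i}\;(\mathrm i/\kappa,\ 1)^T,\qquad \iota(Y)=V_1+(\mathbf fY\mathbf g,\ \mathbf fY\bar{\mathbf g}).$$
The limit functions of [BNR] are $(\mathcal Z,\vartheta)=\iota(X)$. They take values in $\mathbb R^{2,2}$, which is $\mathbb C^2$ with the metric $|d\mathcal Z|^2-|d\vartheta|^2$.

### The phases

For $(\xi,\eta)\in(-1,1)^2$, the action of [BNR] is $-\ell U$, where
$$U=\frac{\xi}{\ell}\log w+\log(z-1)-\frac{1+\eta}2\log z .$$
The point $(\xi,\eta)$ is on the *arctic curve* if $dU$ has a multiple zero on $\mathcal R$. Otherwise it is

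- *liquid* if $dU$ has a zero $\Omega(\xi,\eta)$ in $\mathcal R_0$;
- in the $i$-th *gas* region if $dU$ has four zeros on $A_i$;
- in the $j$-th *frozen* region if $dU$ has two zeros on $A_{0,j}$.

**Theorem.**

**(a)** *There is a continuous map $\Psi:(-1,1)^2\to\mathbb R^{2,2}$ such that, for faces $v$,*
$$(\mathcal T_N,\mathcal O_N)(v)\to\Psi(\xi,\eta)\qquad\text{as } N\to\infty,\quad v/n\to(1+\xi,1+\eta),$$
*locally uniformly outside a set of $2\ell-2$ points of the arctic curve. Moreover:*

- *$\Omega$ is a diffeomorphism from the liquid region onto $\mathcal R_0$, and there $\Psi=(\mathcal Z,\vartheta)\circ\Omega$.*
- *On the $j$-th frozen region, $\Psi=V_j$.*
- *On the $i$-th gas region, $\Psi$ equals the constant value $P_i=(\mathcal Z_i,\vartheta_i)$ of $(\mathcal Z,\vartheta)$ on $A_i$.*

**(b)** *The map $(\mathcal Z,\vartheta)$ on $\mathcal R_0$ is a conformal parametrization of a space-like surface of zero mean curvature. Its boundary consists of the quadrilateral $V_1V_2V_3V_4$ and the points $P_1,\dots,P_{\ell-1}$. The $\mathcal Z_i$ are distinct interior points of the rhombus under this quadrilateral, and $\mathcal Z$ is a diffeomorphism onto the open rhombus minus these points.*

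**(c)** *Each $P_i$ is a light-like cusp: the tangent cone there consists of null rays, and $|\vartheta-\vartheta_i|/|\mathcal Z-\mathcal Z_i|\to1$ at $A_i$.*

**(d)** *If $\alpha_1\beta_\ell=\alpha_2\beta_{\ell-1}=\dots=\alpha_\ell\beta_1$, then $\vartheta$ is real, so the surface lies in $\mathbb R^{2,1}$. Otherwise no open piece of the surface, and no tangent cone at a cusp, lies in an affine hyperplane.*

By continuity of $\Psi$, its value on a gas or frozen region is the limit of $(\mathcal Z,\vartheta)\circ\Omega$ from the liquid side. This is how [BNR] states the result.

By (a) and (b), the surface induces on the liquid region the conformal structure pulled back by $\Omega$. This is the Kenyon–Okounkov structure; like [BNR], we take that identification from [BB, Appendix A].

## 3. Preliminaries on the curve

By (1), $(-1)^\ell\Phi(0)$ is upper unitriangular and $\Phi(\infty)$ is lower unitriangular. Since $S_c(1)=(1,c)^T(1,c^{-1})$, the value of $(z-1)^\ell\Phi$ at $z=1$ is a positive multiple of the projection
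$$\Pi=\frac1{1+a^2}\begin{pmatrix}1\\ \alpha_1\end{pmatrix}\begin{pmatrix}1&\beta_\ell^{-1}\end{pmatrix}.$$
So $w$ has a pole of order $\ell$ at $q_\infty$ and a zero of order $\ell$ at $q_0$. Also $Q(q_\infty)=\Pi$ and $Q(q_0)=I-\Pi$.

For $\mathbf v\in\mathbb C^2$ write $[\mathbf v]=\operatorname{Im}(v_1\bar v_2)$ and $[\mathbf v]_z=\operatorname{Im}(zv_1\bar v_2)$.

**Lemma 1.** *Let $z\notin\mathbb R$, and let $\mathbf r,\mathbf r'$ be eigenvectors of $\Phi(z)$ for $w,w^{-1}$. Then $|w|\neq1$ and $[\mathbf r]\,[\mathbf r']_z>0$.*

*Proof.* Expanding gives
$$[S_\alpha\mathbf v]-[S_{-\beta}\mathbf v]=(\alpha^{-1}+\beta^{-1})|v_2|^2\operatorname{Im}z^{-1},\qquad [S_\alpha\mathbf v]_z-[S_{-\beta}\mathbf v]_z=(\alpha+\beta)|v_1|^2\operatorname{Im}z .$$
Apply the first identity with $\alpha_i,\beta_i$ and $\mathbf v^{(i)}=S_{-\beta_i}^{-1}T_{i+1}\cdots T_\ell\,\mathbf r$, and sum over $i=1,\dots,\ell$. The sum telescopes to $(|w|^2-1)[\mathbf r]=c\operatorname{Im}z^{-1}$ with $c\ge0$.

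If $c=0$, then $w\mathbf r=S_{\alpha_1}\mathbf v^{(1)}$ and $\mathbf r=S_{-\beta_\ell}\mathbf v^{(\ell)}$ are multiples of the first columns of $S_{\alpha_1}$ and $S_{-\beta_\ell}$. These columns are not parallel, so $c>0$. In the same way $(|w|^{-2}-1)[\mathbf r']_z=c'\operatorname{Im}z$ with $c'>0$. Multiply the two equations. ∎

For $z>0$, $z\ne1$, one of $\pm\Phi$ has positive entries, so again $|w|\ne1$. Hence $\{|w|=1\}=\{\Delta\in[-2,2]\}$ lies in $[-\infty,0]$. Its endpoints are the simple zeros $0,z_1,\dots,z_{2\ell-2},\infty$ of $\Delta^2-4$. By reflection, $\log|w|$ changes sign across a band. So $H_+$ and $H_-$ are two half-planes glued along $\ell$ intervals, as described in Section 2.

**Primitives.** Let $\varpi$ be a meromorphic form on $\mathcal R$ that is real on the ovals and has poles only at marked points. Then $\operatorname{Im}\varpi$ is closed and vanishes along the ovals, so it has no periods on $\mathcal R_0$. Therefore
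$$J_\varpi(q):=\frac1{2\pi\mathrm i}\int_{\gamma_q}\varpi=\frac1\pi\operatorname{Im}\int_q^{A_{0,1}}\varpi\tag{2}$$
does not depend on the path. It is harmonic, and away from the poles it extends continuously to the boundary, where it is locally constant. It vanishes on $A_{0,1}$. From $A_{0,j}$ to $A_{0,j+1}$ it increases by the residue of $\varpi$ at the point between them.

**The form $\omega$.** We have
$$Q=\tfrac12I+\frac{\Phi-\tfrac12\Delta I}{w-w^{-1}}.\tag{3}$$
The form $dz/(w-w^{-1})=dz/\sqrt{\Delta^2-4}$ has no zeros or poles off the marked points. The numerator in (3) has first column zero at $z=0$ and second column zero at $z=\infty$. Writing $E_1=\operatorname{diag}(1,0)$ and $E_2=\operatorname{diag}(0,1)$, we find that $\omega$ has only simple poles, with residues
$$\Pi\ \text{ at }q_\infty,\qquad -E_1\ \text{ at }p_0,\qquad I-\Pi\ \text{ at }q_0,\qquad -E_2\ \text{ at }p_\infty.\tag{4}$$
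Thus $X=J_\omega$ takes the values $0,\ \Pi,\ \Pi-E_1,\ E_2$ on $A_{0,1},\dots,A_{0,4}$. The map $\iota$ sends these to $V_1,\dots,V_4$, as one reads off from
$$\begin{aligned}\mathbf fY\mathbf g&=\sqrt{a^2+1}\,(\mathrm i-a)\big(Y_{22}-Y_{11}+\mathrm i(\kappa Y_{12}+Y_{21}/\kappa)\big),\\ \mathbf fY\bar{\mathbf g}&=-(a^2+1)\big(Y_{11}+Y_{22}+\mathrm i(\kappa Y_{12}-Y_{21}/\kappa)\big).\end{aligned}\tag{5}$$

## 4. An exact formula

Define matrices $F_0,\dots,F_n$, starting from the middle column, by
$$F_L=(z-1)^MI,\qquad F_{x-1}S_{\alpha_x}=F_xS_{-\beta_x}\quad(\text{that is, }F_x=F_{x-1}T_x).\tag{6}$$
The only pole of $T_i^{\pm1}$ on the sphere is a simple pole at $z=1$. So for $1\le x\le n-1$ the matrix $F_x$ is a polynomial $\sum_{m=0}^MF_{x,m}z^m$. Split it by degree as $F_x=F_x^{<m}+F_x^{\ge m}$.

**Proposition 2.** *The pair $(\mathcal T_N,\mathcal O_N)$ exists and is unique. It equals $\iota(X_N)$ for a real matrix function $X_N$ with*
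$$X_N(2x,4m)=\operatorname{Res}_{q_\infty}F_x^{\ge m}F_x^{-1}\omega\qquad(1\le x\le n-1,\ 1\le m\le M).\tag{7}$$

*Proof.* **Black vertices.** For $1\le x\le n-1$, let $\varphi(\mathsf b_{x,2m})$ and $\varphi(\mathsf b_{x,2m+1})$ be the two columns of $F_{x,m}$. Comparing coefficients in (6) gives $\varphi K=0$ at every $\mathsf w_{x,y}$ with $1\le x\le n-2$.

Define $\varphi$ at the four black corners so that $\varphi K=0$ also holds at their white neighbours of degree two. Set $\varphi=0$ on the rest of columns $0$ and $n$. Then $\varphi K=0$ off $W_0\cup W_1$.

Along the bottom row $\varphi(\mathsf b_{x,0})=-(\beta_x/\alpha_x)\,\varphi(\mathsf b_{x-1,0})$, and along the top row $\varphi$ is constant. Starting from $x=L$, we get
$$\varphi(\mathsf b_{0,0})=(-1,0)^T,\qquad\varphi(\mathsf b_{0,n-1})=(0,1)^T.\tag{8}$$

**White vertices.** Let $\psi(\mathsf w_{x,2m})$ and $\psi(\mathsf w_{x,2m+1})$ be the two rows of
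$$\operatorname{Res}_{q_\infty}z^m(F_xS_{\alpha_{x+1}})^{-1}\omega.\tag{9}$$
Consider $K\psi$ at the pair $\mathsf b_{x,2m},\mathsf b_{x,2m+1}$. Summing over the right neighbours multiplies the form in (9) on the left by $S_{\alpha_{x+1}}$. So they contribute the rows of
$$G_{x,m}=\operatorname{Res}_{q_\infty}z^mF_x^{-1}\omega .$$
By (6), the left neighbours contribute $-G_{x,m}$. Hence $K\psi=0$ in columns $1,\dots,n-1$.

The form $F_n^{-1}\omega=(z-1)^{-M}w^{-N}\omega$ is regular at $q_\infty$, where $w^{-N}$ vanishes to order $M+1$. So $G_{n,m}=0$. Likewise $F_0^{-1}\omega=(z-1)^{-M}w^{N}\omega$ is regular at $q_0$. The residue theorem and (4) then give
$$G_{0,m}=-\delta_{m,0}E_1+\delta_{m,M}E_2\qquad(0\le m\le M).\tag{10}$$
Thus $K\psi=0$ except at $\mathsf b_{0,0}$ and $\mathsf b_{0,n-1}$.

**The primitive.** At the deleted vertices, these equations say that $\varphi$ and $\psi$ are constant on each merged set after the rescaling. So they descend to the reduced diamond. Let $X_N$ have increments $\varphi(\mathsf b)K(\mathsf b,\mathsf w)\psi(\mathsf w)$ and vanish at the NE corner.

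On the unreduced diamond this flow has divergence only on $W_0$, on $W_1$ and at the two left black corners. So $X_N(2x,4m)$ is the total flow through the edges to the right of black column $x$ and above this face. That total is $\sum_{k\ge m}F_{x,k}G_{x,k}$, which is (7).

Summing the whole column gives the value $\operatorname{Res}_{q_\infty}\omega=\Pi$ at the SE corner. By (8) and (10), the flows out of $B_0$ and $B_1$ are $E_1$ and $E_2$. So the SW and NW values are $\Pi-E_1$ and $E_2$. The Coulomb gauge $(\mathbf f\varphi,\psi\mathbf g)$ therefore gives $\iota(X_N)$, with corner values $V_1,\dots,V_4$.

**Uniqueness.** Since $K'$ is invertible, each function of a Coulomb gauge lies in a two-dimensional space. By (8) and (10), the components of $\varphi$ and of $\psi$ are bases of these spaces. So every Coulomb gauge is $(f\varphi,\psi g)$ for a row $f$ and a column $g$.

The corner values of $\mathcal T$ fix $f_1g_1$, $f_2g_2$ and $f\Pi g$. They therefore fix the sum and the product of $\alpha_1f_2g_1$ and $f_1g_2/\beta_\ell$. For $(\mathbf f,\mathbf g)$ these two numbers are equal, so both are determined. Hence $(f,g)=(t\mathbf f,\mathbf g/t)$ for some $t\ne0$. The corner values of $\mathcal O$ force $t$ to be real, and a real $t$ changes neither map. ∎

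*Remark.* In [BNR], $a^2$ is first introduced as $-k_{00}k_{11}/(k_{01}k_{10})$, where $k_{ij}=K'^{-1}(W_i,B_j)$. This agrees with our $a$. Indeed, by (10) the components of $\psi$ are multiples of $K'^{-1}(\cdot,B_0)$ and $K'^{-1}(\cdot,B_1)$. The flows into $W_0$ and $W_1$ are $I-\Pi$ and $\Pi$, so $\psi(W_0)\propto(-\alpha_1,1)$ and $\psi(W_1)\propto(\beta_\ell,1)$.

## 5. The maximum modulus curve

For $x=L$ and $z<0$, the factor $F_x^{\ge m}F_x^{-1}$ in (7) is a binomial tail probability, so it tends to a step function. We now find the curve that replaces the negative axis for general $x$.

Let $\Lambda(z)=\max(|w|,|w|^{-1})$. The larger of the two values of $\operatorname{Re}U$ over $z$ is
$$u(z)=\frac{|\xi|}\ell\log\Lambda(z)+\log|z-1|-\frac{1+\eta}2\log|z| .$$
Put $H=H_+$ if $\xi\ge0$ and $H=H_-$ if $\xi<0$. Then $\operatorname{Re}U=u$ on $H$.

Jensen's formula gives $\log\Lambda=\frac1\pi\int_0^\pi\log|\Delta-2\cos s|\,ds$. For $0<s<\pi$, the polynomial $(z-1)^\ell(\Delta-2\cos s)$ has $\ell$ roots, all in the bands. Its leading coefficient is $2-2\cos s$, whose logarithm has mean zero. Averaging the roots over $s$ gives a probability measure $\mu$ on $(-\infty,0)$ such that
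$$u(z)=\int\log|z-t|\,d\mu_\xi(t)-\frac{1+\eta}2\log|z|,\qquad \mu_\xi=(1-|\xi|)\delta_1+|\xi|\mu .\tag{11}$$
Let $h(\rho)=\max_{|z|=e^\rho}u(z)$.

**Lemma 3.**

1. *On $0\le\theta\le\pi$, the function $u(e^{\rho+\mathrm i\theta})$ has a unique maximizer $\theta(\rho)$, continuous in $(\rho,\xi)$. With $c>0$ locally uniform in $(\rho,\xi)$,*
$$u(e^{\rho\pm\mathrm i\theta})\le h(\rho)-c\,(\theta-\theta(\rho))^4 .$$
2. *The curve $\rho\mapsto e^{\rho+\mathrm i\theta(\rho)}$ has length at most $C\delta$ in every disc of radius $\delta$, where $C=C(\ell)$.*
3. *The function $h$ is $1$-Lipschitz, and $h(\rho)\ge\frac{1-|\eta|}2|\rho|$. It has a unique minimizer $\rho_*$, continuous in $(\xi,\eta)$.*

*Lift the curve in part 2, or its mirror image, to $H$. This gives a path $\Gamma$ from $p_0$ to $p_\infty$. Its point $q_*$ with $\rho=\rho_*$ is a zero of $dU$. If $\xi\neq0$, then $\Gamma$ meets the bands only at its ends.*

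*Proof.* 1. For real $t$, the function
$$\log|e^{\rho+\mathrm i\theta}-t|=\tfrac12\log(e^{2\rho}+t^2-2te^\rho\cos\theta)$$
is concave in $\cos\theta$, and for $t=1$ it is strongly concave. So $u$ is strongly concave in $\cos\theta$, by (11). The bound follows because $|\cos\theta-\cos\theta'|\ge2\sin^2\frac{\theta-\theta'}2$ on $[0,\pi]$. Continuity follows from uniqueness and the joint continuity of $e^u$.

2. Put $\chi=\xi zw'/(\ell w)$ and $\tau=\operatorname{Im}\frac z{z-1}$. The function $\chi^2=\xi^2z^2\Delta'^2/(\ell^2(\Delta^2-4))$ is rational. At non-real points of the curve $\partial_\theta u=0$, so $|\operatorname{Im}\chi|=|\tau|$. Thus
$$4\big((\operatorname{Re}\chi)^2+\tau^2\big)\big((\operatorname{Im}\chi)^2-\tau^2\big)=\big(\operatorname{Im}(\chi^2)\big)^2-4\tau^2\big(\operatorname{Re}(\chi^2)+\tau^2\big)$$
vanishes at these points. It also vanishes on the real axis. It does not vanish identically, because $\chi\approx\pm\xi/(z-1)$ near $z=1$ and $|\xi|<1$.

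The right side is rational in $\operatorname{Re}z$ and $\operatorname{Im}z$. So our simple curve lies in an algebraic curve of degree at most some $D(\ell)$. It meets almost every horizontal or vertical line at most $D$ times, which gives the claim with $C=4D$.

3. The lower bound follows from $h(\rho)\ge u(-e^\rho)\ge\log(1+e^\rho)-\frac{1+\eta}2\rho$. Since $u$ is subharmonic on $\mathbb C\setminus\{0\}$, the three circles theorem shows that $h$ is convex. Its slopes at $-\infty$ and $+\infty$ are $-\frac{1+\eta}2$ and $\frac{1-\eta}2$, so it is $1$-Lipschitz.

The function $\log\Lambda$ is positive and harmonic off the real axis. By Harnack's inequality,
$$\log\Lambda(z)\ge c\,|\operatorname{Im}z|\quad\text{on bounded sets.}\tag{12}$$
When $z$ leaves the negative axis along a circle $|z|=e^\rho$, the term $\log|z-1|$ decreases only quadratically. So for $\xi\ne0$ a band point is never a maximizer. Hence, for every $\xi$, the function $u$ is harmonic and equal to $\operatorname{Re}U$ near each point of the curve.

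Let $\rho_*$ be any minimizer of $h$. At the corresponding point $\partial_\theta u=0$. If $\partial_\rho u>0$ there, then for $\rho$ slightly below $\rho_*$,
$$h(\rho)=u(e^{\rho+\mathrm i\theta(\rho)})<u(e^{\rho_*+\mathrm i\theta(\rho)})\le h(\rho_*),$$
which is impossible. The case $\partial_\rho u<0$ is symmetric. So every minimizer gives a zero of $dU$. The minimizers form an interval and $dU$ has finitely many zeros. Hence $\rho_*$ is unique, and therefore continuous. ∎

**Lemma 4.** *In the liquid region $q_*=\Omega$. In the $i$-th gas region $q_*\in A_i$, and in the $j$-th frozen region $q_*\in A_{0,j}$. The map $\Omega$ is a diffeomorphism onto $\mathcal R_0$.*

*Proof.* The form $dU$ has four simple poles, and so $2\ell$ zeros. Critical points of $\operatorname{Re}U$ along the circle $A_i$, $i\ge1$, are zeros of $dU$. Each such oval therefore carries at least two zeros, and only two zeros remain. In the three phases these are $\Omega$ and $\bar\Omega$, or lie on $A_i$, or lie on $A_{0,j}$.

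It now suffices to show that, off the arctic curve, an oval $A_i$ containing $q_*$ carries more than two zeros. The point $q_*$ is not a branch point, since that would force $\xi=0$ and make it a multiple zero. It is a nondegenerate critical point of the harmonic function $u$, and a maximum in the direction $\theta$. So it is a local minimum of $\operatorname{Re}U$ along $A_i$.

At the other point of $A_i$ over the same $z$, the value of $\operatorname{Re}U$ is no larger. Hence $\operatorname{Re}U$ has a second local minimum on $A_i$, and so at least four critical points.

The last claim is known [Ber, BB], but it follows quickly from (11). At a point of $H$ with $z\notin\mathbb R$, the equation $dU=0$ reads
$$\int\frac{t\,d\mu_\xi(t)}{|z-t|^2}=0,\qquad \eta=\int\frac{|z|^2-t^2}{|z-t|^2}\,d\mu_\xi(t).$$
The first equation has a solution $|\xi|\in(0,1)$. It implies $\int\frac{|z|^2+t^2}{|z-t|^2}\,d\mu_\xi=1$, so $|\eta|<1$. Inside a band, $(\xi,\eta)=(0,\frac{z+1}{z-1})$ is a solution. Thus $\Omega$ is onto.

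The equation $zU'(z)=0$ is a real linear system for $(\xi,\eta)$. Its determinant is a nonzero multiple of $\partial_\theta\log|w|$. This is nonzero off the real axis by the formula $\frac1\ell\log\Lambda=\int\log|z-t|\,d(\mu-\delta_1)$, and inside the bands by (12). So $\Omega$ has a smooth inverse. It is itself smooth because the zero is simple. ∎

## 6. Convergence: proof of (a)

Define $\Psi=\iota(X(q_*))$. It is continuous for $\xi\ne0$ by Lemma 3. For $\xi=0$ the point $z(q_*)$ is negative. Its lifts to $H_+$ and $H_-$ coincide or lie on the same oval, so $\Psi$ is continuous there too. By Lemma 4, $\Psi$ has the stated values in each phase.

By Lemma 3, $q_*$ is a branch point only at the $2\ell-2$ points $(0,\frac{z_k+1}{z_k-1})$, which lie on the arctic curve. Fix a compact set $\mathcal K\subset(-1,1)^2$ avoiding them. Choose $\varepsilon>0$ so that $|z(q_*)-z_k|\ge3\varepsilon$ on $\mathcal K$ for all $k$. Call $\zeta\in\mathbb C$ *good* if $|\zeta-z_k|\ge\varepsilon$ for all $k$.

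Take integers $x,m$ with
$$(\xi,\eta)=\Big(\frac{x-L}M,\ \frac{2m}M-1\Big)\in\mathcal K .$$
We show that, uniformly for large $N$,
$$X_N(v)=X(q_*)+O(N^{-1/4}\log N)\tag{13}$$
for $v=(2x,4m),\ (2x+1,4m+1),\ (2x,4m+2),\ (2x+1,4m+3)$. Every face has one of these forms, so (13) and the continuity of $\Psi$ prove (a). Write $h_*=h(\rho_*)$.

**Step 1: an exact error term.** Split $\omega=\omega^{\ge}+\omega^<$, where $\omega^{\ge}=F_x^{\ge m}F_x^{-1}\omega$ and $\omega^<=F_x^{<m}F_x^{-1}\omega$. The first form is regular at $p_0$ and the second at $p_\infty$. By (7) and the properties of (2),
$$X_N(2x,4m)=J_{\omega^\ge}(p_0),\qquad J_{\omega^<}(p_\infty)=0 .$$
Since $X=J_{\omega^\ge}+J_{\omega^<}$, we obtain
$$X_N(2x,4m)-X(q_*)=\frac1\pi\operatorname{Im}\Big(\int_{p_0}^{q_*}\omega^{\ge}-\int_{q_*}^{p_\infty}\omega^<\Big).\tag{14}$$
We integrate along $\Gamma$.

**Step 2: the size of the factors.** Write $F_x=(z-1)^M\Phi^kR$. Here $k\xi\ge0$, $|x-L|=|k|\ell+j$ with $0\le j<\ell$, and $R$ is a product of $j$ matrices $T_i^{\pm1}$.

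On the whole sphere $\|T_i^{\pm1}\|\le C\Lambda^{1/\ell}$. By Cayley–Hamilton, $\Phi^{\pm r}=\sigma_r\Phi^{\pm1}-\sigma_{r-1}I$ with $\sigma_r=(w^r-w^{-r})/(w-w^{-1})$. Hence, for $|\log|\zeta|-\rho_*|\le1$,
$$|\zeta|^{-m}\|F_x(\zeta)\|\le\begin{cases}Ce^{Mu(\zeta)}&\text{if }\zeta\text{ is good},\\ CMe^{Mu(\zeta)}&\text{always.}\end{cases}\tag{15}$$

Consider a circle $\log|\zeta|=\rho_*\pm1/M$, and put $\theta'=\theta(\rho_*\pm1/M)$. By Lemma 3, on this circle
$$e^{Mu(\zeta)}\le e^{Mh_*+1}\,e^{-cM(|\arg\zeta|-\theta')^4}.$$
For large $N$, continuity shows that $|\arg\zeta|$ stays a fixed distance from $\theta'$ at the points that are not good. Integrating (15) therefore gives
$$\int_{\text{good}}\frac{\|F_x(\zeta)\|}{|\zeta|^m}|d\zeta|\le CM^{-1/4}e^{Mh_*},\qquad\int_{\text{not good}}\frac{\|F_x(\zeta)\|}{|\zeta|^m}|d\zeta|\le Ce^{-cM}e^{Mh_*}.\tag{16}$$

On $\Gamma$ we have $u=h\ge0$. So $\Gamma$ stays away from $z=1$, and $\Lambda$ is bounded on it. Also $F_x^{-1}\omega=(z-1)^{-M}w^{-k}R^{-1}\omega$, with $|w|^{-k}=\Lambda^{-|k|}$ on $H$. Hence, on $\Gamma$,
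$$|z|^m\|F_x^{-1}\omega\|\le Ce^{-Mh(\rho)}\|\omega\|\le Ce^{-Mh_*}\,d\nu,\qquad d\nu:=e^{-2|\rho|}\Big(1+\sum_i|z-z_i|^{-1/2}\Big)|dz| .\tag{17}$$
The last step uses $e^{-M(h-h_*)}\le Ce^{-3|\rho|}$, which holds for large $M$ by Lemma 3(3). Summing Lemma 3(2) over dyadic annuli about $0$ and about each $z_i$ gives
$$\int_\Gamma(1+|z|^{-1})\,d\nu\le C.\tag{18}$$

**Step 3: Cauchy's formula.** We have
$$\frac1{2\pi\mathrm i}\oint_{|\zeta|=r}F_x(\zeta)\Big(\frac z\zeta\Big)^m\frac{d\zeta}{\zeta-z}=\begin{cases}F_x^{\ge m}(z),&|z|<r,\\ -F_x^{<m}(z),&|z|>r.\end{cases}$$
Use $\log r=\rho_*+1/M$ in the first integral of (14) and $\log r=\rho_*-1/M$ in the second. By (17), each integral has norm at most
$$Ce^{-Mh_*}\oint\frac{\|F_x(\zeta)\|}{|\zeta|^m}\Big(\int\frac{d\nu(z)}{|\zeta-z|}\Big)|d\zeta| ,$$
where the inner integral runs over the corresponding half of $\Gamma$.

On that half $|\zeta-z|\ge c/M$, so the inner integral is $O(M)$ by (18). If $\zeta$ is good, then $\nu$ has bounded density within distance $\varepsilon/2$ of $\zeta$. Lemma 3(2), applied to dyadic annuli about $\zeta$, then improves the bound to $O(\log M)$. Now (16) gives (13) for $v=(2x,4m)$.

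**Step 4: the other three faces.** They are reached by at most three increments $\pm\varphi(\mathsf b)K(\mathsf b,\mathsf w)\psi(\mathsf w)$. The vector $\varphi(\mathsf b)$ is a column of $F_{x,m}$, so it is $O(M^{-1/4}e^{Mh_*})$ by Cauchy's formula and (16).

The vector $\psi(\mathsf w)$ is a row of (9), with index $m$ or $m-1$. The form in (9) is regular at $p_0$ and $p_\infty$. So its residue at $q_\infty$ is $\frac1\pi\operatorname{Im}$ of its integral over $\Gamma$. Since $S_{\alpha_{x+1}}^{-1}$ is bounded on $\Gamma$, this is $O(e^{-Mh_*})$ by (17) and (18).

Each increment is therefore $O(M^{-1/4})$, which completes the proof of (13). ∎

## 7. Geometry: proofs of (b), (c) and (d)

By (5), $\iota$ is an affine bijection from the real $2\times2$ matrices onto $\mathbb R^{2,2}$. It pulls the metric back to $-4(a^2+1)^2\det$. By (2), $dX=-\frac1\pi\operatorname{Im}\omega$.

**Proof of (b).** Let $\mathbf r,\mathbf r'$ be eigenvectors of $\Phi$ for $w,w^{-1}$. The projection $Q$ has image $\mathbb C\mathbf r$ and kernel $\mathbb C\mathbf r'$. So on $\mathcal R_0$ we have $\omega=\mathbf r\,\mathbf s^Tdz$, where $\mathbf s$ is a nonzero multiple of $(r_2',-zr_1')^T$. In particular $[\mathbf s]$ is a positive multiple of $[\mathbf r']_z$.

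The identity $\det\operatorname{Im}(\mathbf r\mathbf s^T)=-[\mathbf r][\mathbf s]$, applied with $\mathbf s\,dz$ in place of $\mathbf s$, gives
$$|d\mathcal Z|^2-|d\vartheta|^2=\frac{4(a^2+1)^2}{\pi^2}\,[\mathbf r]\,[\mathbf s]\,|dz|^2 .$$
The coefficient is positive for $z\notin\mathbb R$, by Lemma 1. Inside a band, $\Phi$ is real and $w$ is not, so neither eigenvector is a multiple of a real vector. The coefficient is then nonzero, and so positive by continuity.

Thus the parametrization is conformal and space-like. It is also harmonic, so the mean curvature vanishes.

Near a marked point, choose a coordinate $t$ centred there in which $\mathcal R_0$ is the upper half-plane. Then $X=\text{const}-\frac{\arg t}\pi\operatorname{Res}\omega+o(1)$. So the limit values at that point fill the segment between the two adjacent vertices. This identifies the boundary.

Since $|d\mathcal Z|>|d\vartheta|$, the map $\mathcal Z$ is a local diffeomorphism whose Jacobian has constant sign. It sends each $A_i$, $i\geq1$, to a point, and a loop close to $A_0$ goes once around the rhombus. Consider a point that is neither on the sides of the rhombus nor one of the $\mathcal Z_i$. By degree theory it has one preimage if it is inside the rhombus, and none otherwise.

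As $\mathcal Z$ is an open map, it is therefore injective, and its image is the open rhombus minus a subset of $\{\mathcal Z_1,\dots,\mathcal Z_{\ell-1}\}$. That image is homeomorphic to $\mathcal R_0$, which has $\ell-1$ holes. So the $\mathcal Z_i$ are distinct interior points, and all are omitted. ∎

**Proof of (c).** Near a point of $A_i$, choose a coordinate $t$ in which $\mathcal R_0$ is the upper half-plane, and write $\omega=B(t)\,dt$. Then
$$X-X|_{A_i}=-\frac{\operatorname{Im}t}\pi\,B(\operatorname{Re}t)+O\big((\operatorname{Im}t)^2\big).$$
For real $t$ the matrix $B(t)$ is real and has determinant zero.

It is also nonzero. Otherwise $\Phi$ would be scalar at that point, and $\Delta^2-4=(\Phi_{11}-\Phi_{22})^2+4\Phi_{12}\Phi_{21}$ would have a multiple zero. So $B(t)$ is a nonzero null vector, which proves both claims. ∎

**Proof of (d).** Suppose an open piece of the surface, or a tangent cone at a cusp, lies in a hyperplane. By analytic continuation the entries of $\omega$ satisfy a nontrivial real relation on all of $\mathcal R$:
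$$c_{11}Q_{11}/z+c_{12}Q_{12}+c_{21}Q_{21}/z+c_{22}Q_{22}=0 .$$
The two values of $Q$ over $z$ add up to $I$. Adding the relation over the two sheets gives $c_{11}=c_{22}=0$. By (3), $\Phi_{21}$ is then proportional to $z\Phi_{12}$. The leading term at $z=1$ is a multiple of $\Pi$, and this fixes the constant:
$$\Phi_{21}=\kappa^2z\,\Phi_{12}.\tag{19}$$
Conversely, (19) gives $X_{21}=\kappa^2X_{12}$, and then $\vartheta$ is real by (5).

It remains to solve (19). Put $D=\operatorname{diag}(1,\kappa^2z)$. Then (19) says that $\Phi$ is fixed by the map $Y\mapsto DY^TD^{-1}$. This map reverses products and sends $S_c$ to $S_{\kappa^2/c}$. By (1), condition (19) is therefore equivalent to
$$S_{\alpha_1}S_{\beta_1}\cdots S_{\alpha_\ell}S_{\beta_\ell}=S_{\kappa^2/\beta_\ell}S_{\kappa^2/\alpha_\ell}\cdots S_{\kappa^2/\beta_1}S_{\kappa^2/\alpha_1}.$$
A product $S_{c_1}\cdots S_{c_k}$ with all $c_j>0$ determines $c_1$, because at $z=1$ its image is spanned by $(1,c_1)^T$. Cancelling one factor at a time, we see that (19) holds if and only if $\alpha_i\beta_{\ell+1-i}=\kappa^2$ for all $i$. ∎

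**Example.** Let $\ell=2$ and $\alpha\ne1$. The weights $(\alpha_1,\beta_1,\alpha_2,\beta_2)=(\alpha^{-1},\alpha^{-1},\alpha,\alpha)$ and $(\alpha^{-1},\alpha,\alpha,\alpha^{-1})$ both give the four distinct branch points $0,-\alpha^2,-\alpha^{-2},\infty$. The first choice satisfies the condition in (d), and the second does not. This recovers Theorem 1.11 and Proposition 1.13 of [BNR].
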